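\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf THE BEST CONSTANT IN THE UNIFORM STABILITY OF RECOVERING\\ A CONVOLUTION INTEGRO-DIFFERENTIAL OPERATOR\\ FROM ITS SPECTRUM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We study the recovery of the kernel $M$ of the operator $-y''+M*y'$ on $(0,\pi)$ from the Dirichlet spectrum. Buterin
proved that this problem is Lipschitz stable on each ball of spectra, in weighted $L_2$- and $L_\infty$-norms, with an unspecified constant
depending on the radius $r.$ We find all pairs $(p,q)$ for which the weighted $L_p$-distance between kernels is controlled by the weighted
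$l_q$-distance between spectra. For each such pair, we prove that the best constant is asymptotic to $\gamma_p r^{-3-1/p}e^{\pi r/2}$ with
an explicit $\gamma_p.$ For positive spectra, the logarithm of the best $L_2$-constant has the exact order $r^{2/3}.$ The proofs rest on a
closed-form solution of the main nonlinear equation of the inverse problem.

\bigskip
{\large\bf 1. Introduction}

\medskip
A stability estimate for an inverse spectral problem says how much an error in the data can be magnified in the recovered operator. To use
such an estimate, one has to know the size of its constant. Here we find the exact asymptotics of the best constant for a convolution
integro-differential operator.

For the Sturm--Liouville operator, local stability goes back to Borg \cite{Bor}. Estimates that are uniform on large sets of spectral data
are due to Savchuk and Shkalikov \cite{SS} and to Hryniv \cite{Hr}; non-selfadjoint and higher-order operators were treated by Bondarenko
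\cite{Bon1,Bon2}. For convolution perturbations, local stability was proved by Yurko \cite{Yur}. We deal with the boundary value problem
${\cal L}(M):$
\begin{equation}\label{L}
-y''+\int_0^xM(x-t)y'(t)\,dt=\lambda y,\quad 0<x<\pi,\qquad y(0)=y(\pi)=0.
\end{equation}
Write $\|f\|_p$ for the norm in $L_p(0,\pi),$ put $\|f\|_{p,\pi}:=\|(\pi-x)f\|_p,$ and assume that $M$ is complex-valued with
$\|M\|_{2,\pi}<\infty.$ As usual, $f*g(x)=\int_0^xf(x-t)g(t)\,dt,$ and $f^{*\nu}$ is the $\nu$th convolution power.

\medskip
{\bf Inverse Problem 1.} Recover $M$ from the eigenvalues $\{\lambda_k\}_{k\ge1}$ of ${\cal L}(M).$

\medskip
We regard a spectrum as a numbered sequence and use the coordinates
$$
\eps=\{\eps_k\}_{k\ge1},\qquad \eps_k:=\frac{\lambda_k-k^2}k.
$$
A tilde marks objects related to a second problem ${\cal L}(\tilde M).$ We put $\Lambda_q:=\|\eps-\tilde\eps\|_{l_q}$ and denote by $B_r$
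the ball $\|\eps\|_{l_2}\le r.$ Inverse Problem~1 was solved by Buterin \cite{B07}; see also Theorem~4 and Algorithm~1 in \cite{B21}.

\medskip
{\bf Theorem 1 \cite{B07}. }{\it A complex sequence $\{\lambda_k\}$ is the spectrum of some ${\cal L}(M)$ if and only if $\eps\in l_2.$ The
kernel is unique and equals
\begin{equation}\label{MN}
M=2N-1*N*N.
\end{equation}
Here $N$ is the only solution with $\|N\|_{2,\pi}<\infty$ of the main equation
\begin{equation}\label{main}
w(\pi-x)=\sum_{\nu=1}^\infty\frac{(\pi-x)^\nu}{\nu!}N^{*\nu}(x),
\end{equation}
in which}
\begin{equation}\label{w}
w(x)=\frac2\pi\sum_{k=1}^\infty k\Delta(k^2)\sin kx,\qquad \Delta(\lambda)=\pi\prod_{k=1}^\infty\frac{\lambda_k-\lambda}{k^2}.
\end{equation}

Our starting point is the uniform stability theorem of the same author (Theorem~5 in \cite{B21}; the assertion on $N$ follows from
Lemmas~1 and~2 there).

\medskip
{\bf Theorem 2 \cite{B21}. }{\it For each $r>0$ there is $C_r$ such that, for all $\eps,\tilde\eps\in B_r,$
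$$
\|M-\tilde M\|_{2,\pi}\le C_r\Lambda_2,\qquad \|M-\tilde M\|_{\infty,\pi}\le C_r\Lambda_1.
$$
The first estimate also holds for $N-\tilde N.$}

\medskip
The size of $C_r$ is not determined in \cite{B21}. The proof there produces factors such as $(1+r)^{4r-2}$ already in passing from the
spectrum to $w,$ and then treats (\ref{main}) by an abstract theorem from \cite{BM}. Uniform stability was later obtained for convolution
perturbations of the Sturm--Liouville operator \cite{B21b}, for sine-type functions \cite{B22} and for operators with frozen argument
\cite{Kuz}, again with unspecified constants. Polyakov \cite{Pol} gave local estimates with explicit constants for small bounded
perturbations obeying a non-degeneracy condition. As far as we know, not even the order of growth of $\log C_r$ has been found.

For $p,q\in[1,\infty],$ consider the best constant
$$
C_{p,q}(r):=\sup\Big\{\frac{\|M-\tilde M\|_{p,\pi}}{\Lambda_q}:\ \eps,\tilde\eps\in B_r,\ 0<\Lambda_q<\infty\Big\}.
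$$
Theorem~2 says that $C_{2,2}(r)$ and $C_{\infty,1}(r)$ are finite. Our main result gives the whole range of exponents together with the
leading term of the constant.

\medskip
{\bf Theorem 3. }{\it (i) Let $q\le2$ and $1/p+1/q\ge1.$ Then $C_{p,q}(r)$ is finite for all $r>0,$ and
\begin{equation}\label{asy}
C_{p,q}(r)=\gamma_p\,\frac{e^{\pi r/2}}{r^{3+1/p}}\big(1+O(r^{-1/4})\big),\qquad r\to\infty,
\end{equation}
where
$$
\gamma_p=\frac{2^{3+1/p}e^{3/2}}{\pi^3}\,\big\|y(y+1)e^{-y}\big\|_{L_p(0,\infty)}.
$$
Formula (\ref{asy}) remains true if the supremum is taken over real spectra only.

(ii) For all other $p,q\in[1,\infty],$ one has $C_{p,q}(r)=\infty$ for every $r>0.$}

\medskip
In particular, the best constants in the two estimates of Theorem~2 satisfy
$$
C_{2,2}(r)\sim\frac{4\sqrt{14}\,e^{3/2}}{\pi^3}\,\frac{e^{\pi r/2}}{r^{7/2}},\qquad
C_{\infty,1}(r)\sim\frac{8(2+\sqrt5)\,e^{1-\sqrt5/2}}{\pi^3}\,\frac{e^{\pi r/2}}{r^3}.
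$$
These values are asymptotically attained when one eigenvalue $k^2$ with $k\approx r/2$ is moved to about $-k^2,$ while the others are
shifted to the right. The next theorem shows that exponential growth can come only from eigenvalues with large $|\Im\sqrt{\lambda_k}|.$

\medskip
{\bf Theorem 4. }{\it (i) Let $\eps,\tilde\eps\in B_r,$ and let $|\Im\lambda^{1/2}|\le H$ for all points $\lambda$ of both spectra (this
always holds with $H=r/2$). Then, with an absolute constant $C,$ for almost all $x\in(0,\pi)$
\begin{equation}\label{strip}
\Big|(\pi-x)\big(M(x)-\tilde M(x)\big)-2\sum_{k=1}^\infty(\eps_k-\tilde\eps_k)\sin kx\Big|\le e^{xH+C(1+r^{2/3})}\Lambda_2.
\end{equation}

(ii) The order $r^{2/3}$ cannot be lowered for $H=0.$ Namely, for each sufficiently large $r$ there is a positive spectrum with
$\eps\in B_r$ and $\|M\|_{1,\pi}\ge\exp(r^{2/3}).$}

\medskip
Note that (\ref{strip}) is a uniform bound in terms of $\Lambda_2$ rather than $\Lambda_1.$ Hence, for every $p\le\infty,$ the norm
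$\|M-\tilde M\|_{p,\pi}$ is finite if and only if the sine series in (\ref{strip}) belongs to $L_p(0,\pi).$ We do not determine the best
coefficient of $r^{2/3}.$

The proofs use the observation that (\ref{main}) can be solved explicitly by the change of variable behind the classical
Lagrange--B\"urmann inversion formula. We do this for entire functions of exponential type, a class in which solvability of (\ref{main}) was
established by Buterin and Terekhin \cite{BT}. From \cite{B07,B21b} we also borrow the idea that a nonlinear convolution equation becomes
linear on the second half of the interval.

Section~2 contains the solution of the main equation and a contour integral for the derivative of the map $\eps\mapsto M$ (Lemma~1). This
integral is estimated in Section~3 (Lemma~2) and evaluated for nearly extremal spectra in Section~4 (Lemma~3). Theorems~3 and~4 are proved
in Section~5. Below, $C$ stands for various absolute positive constants, and the constants in $O(\cdot)$ are absolute too. Those in
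$O_\eps(\cdot)$ may depend on the sequences under consideration; such bounds serve only to justify operations with contours.

\bigskip
{\large\bf 2. Explicit solution of the main equation}

\medskip
Call a sequence {\it finite} if it has finitely many nonzero terms. In Sections~2--4, $\eps$ and $h$ are finite sequences, a dot denotes the
derivative with respect to $\eps$ in the direction $h,$ and
$$
s:=\pi-x.
$$
Let $\hat g(z)=\int_0^\infty e^{-zx}g(x)\,dx.$ Recall that $g\mapsto\hat g$ maps the entire functions of exponential type bijectively onto
the functions holomorphic near infinity and vanishing there (see \cite[Ch.~5]{Boas}). It takes convolutions to products, and
$g(x)=\frac1{2\pi i}\oint e^{xz}\hat g(z)\,dz,$ where $\oint$ is taken over a large circle.

The transform of $\sin kx$ is $a_k(z):=k/(z^2+k^2).$ Expanding in partial fractions in $z^2,$ we define a function $\Phi$ and a finite
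sequence $\{c_k\}$ by
$$
\Phi(z):=\prod_k\frac{z^2+\lambda_k}{z^2+k^2}=\prod_k\big(1+\eps_ka_k(z)\big)=1+\sum_kc_ka_k(z).
$$
Put
$$
W(x):=\sum_kc_k\sin kx,\qquad U(x):=\frac{\pi W(x)}{\pi-x},\qquad u:=1+\hat U,\qquad \ell:=\frac1\pi\log u.
$$
Since $W(\pi)=0,$ the function $U$ is entire and of exponential type, so $u$ is holomorphic at infinity. For a function tending to $1$ at
infinity, $\log$ always means the branch tending to $0;$ the principal branch is written $\Log.$ Finally, let
$$
F(z,\xi):=\frac{ze^{-s\xi}}{z+\xi}-1.
$$

{\bf Lemma 1. }{\it The solution of (\ref{main}) is
\begin{equation}\label{N}
N(x)=\frac1x\sum_{\nu=1}^\infty\binom{x/\pi}\nu U^{*\nu}(x).
\end{equation}
The kernel $M\in C[0,\pi]$ depends holomorphically on any finite set of coordinates of $\eps,$ and}
\begin{equation}\label{dM}
s\dot M(x)=2\dot W(x)+\frac{2s}\pi\cdot\frac1{2\pi i}\oint e^{xz}F(z,\ell(z))\,\dot u(z)\,dz.
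\end{equation}

We first connect the new functions with the data of the main equation.

\medskip
{\bf Proposition 1. }{\it One has $w(\pi-x)=W(x)$ and $u+u'/\pi=\Phi.$}

\medskip
{\it Proof.} By (\ref{w}), $\Delta(\rho^2)=\Phi(i\rho)\rho^{-1}\sin\rho\pi.$ Letting $\rho\to k,$ we get $k\Delta(k^2)=(-1)^{k+1}\pi c_k/2,$
which gives the first identity. The second one is the transform of $(1-x/\pi)U=W.$ $\hfill\Box$

\medskip
{\it Proof of Lemma 1.} The map $\psi(z):=z+\ell(z)$ is conformal near infinity; let $\varphi$ be its inverse. The function
$\mu-\varphi(\mu)$ is holomorphic at infinity and vanishes there. Thus it equals $\hat N(\mu)$ for some entire $N.$ The substitution
$\mu=\psi(z)$ turns $\hat N(\mu)$ into $\ell(z),$ and Proposition~1 gives $u\psi'=\Phi.$ Since $x+s=\pi,$ we obtain
$$
\sum_{\nu=1}^\infty\frac{s^\nu}{\nu!}N^{*\nu}(x)=\frac1{2\pi i}\oint e^{x\mu+s\hat N(\mu)}\,d\mu
=\frac1{2\pi i}\oint e^{xz}u(z)\psi'(z)\,dz=W(x).
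$$
So $N$ is the solution of (\ref{main}). Integration by parts and the same substitution give
$$
xN(x)=\frac1{2\pi i}\oint e^{x\mu}\varphi'(\mu)\,d\mu=\frac1{2\pi i}\oint e^{xz}\big(1+\hat U(z)\big)^{x/\pi}dz,
$$
and the binomial series yields (\ref{N}).

By (\ref{MN}), $\hat M(\mu)=\mu-\varphi^2(\mu)/\mu.$ If $\eps_k=0$ for $k>K,$ then $u$ is a polynomial in $\eps_1,\dots,\eps_K$ with
coefficients holomorphic for $|z|>K.$ Hence one circle serves for all nearby values of these coordinates, and $M$ is holomorphic in them.
Differentiating $\psi(\varphi(\mu))=\mu,$ we find $\dot\varphi=-\dot\ell(\varphi)\varphi'.$ Also, $\dot\ell=e^{-\pi\ell}\dot u/\pi.$
Therefore
$$
\dot M(x)=\frac1{2\pi i}\oint e^{x\psi(z)}\frac{2z}{\psi(z)}\dot\ell(z)\,dz
=\frac2\pi\cdot\frac1{2\pi i}\oint e^{xz}\big(1+F(z,\ell(z))\big)\dot u(z)\,dz.
$$
This is (\ref{dM}), because $s\dot U=\pi\dot W.$ $\hfill\Box$

\bigskip
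{\large\bf 3. Estimate of the derivative for an arbitrary spectrum}

\medskip
In this section and the next one, $\eps\in B_r$ and $\|h\|_{l_2}\le1.$ We put
$$
n:=1+r^{2/3},\qquad z_k:=\sqrt{-\lambda_k}\quad(\Re z_k\ge0),\qquad H:=\max_k\Re z_k=\max_k|\Im\lambda_k^{1/2}|.
$$
Note that $r^2\le n^3,$ and that $e^{Cn}$ absorbs constants and powers of $r.$ The $L_2$-norm on the line $\Re z=\sigma$ is denoted by
$\|\cdot\|_{(\sigma)}.$ To keep away from the denominator $\pi-x$ in $U,$ we cut $U$ at the point $2\in(\pi/2,\pi)$ and set
$$
u_0(z):=1+\int_0^2e^{-zy}U(y)\,dy,\qquad \ell_0:=\frac1\pi\log u_0.
$$
The functions $U,\dot U$ and their derivatives in $x$ are bounded on $[0,\infty).$ So integration by parts gives, for $u_1:=u-u_0$ and
$\Re z\ge1,$
\begin{equation}\label{decay}
|u_0-1|+|\dot u_0|=O_\eps(1/|z|),\qquad |u_1|+|\dot u_1|=O_\eps(e^{-2\Re z}/|z|).
\end{equation}

{\bf Lemma 2. }{\it For $0<x<\pi,$ the representation
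\begin{equation}\label{split}
s\dot M(x)=2\sum_kh_k\sin kx+\frac{2s}\pi J(x)+O\big(e^{H\max\{x-2,0\}+Cn}\big)
\end{equation}
holds, where, for any sufficiently large $\sigma,$
\begin{equation}\label{J}
J(x):=\frac1{2\pi i}\int_{\Re z=\sigma}e^{xz}F(z,\ell_0(z))\,\dot u_0(z)\,dz.
\end{equation}
Moreover, $|J(x)|\le e^{xH+Cn}.$}

\medskip
The main task is to find a half-plane free of zeros of $u_0.$ This takes three propositions.

\medskip
{\bf Proposition 2. }{\it One has $\Re z_k\le|\eps_k|/2.$ For $\sigma=\Re z\ge1,$}
$$
|a_k(z)|\le\frac1{2\sigma},\qquad \sum_{k=1}^\infty|a_k(z)|^2=\frac\pi{4\sigma}\big(1+O(e^{-\sigma})\big),\qquad
\Big\|\sum_kh_ka_k\Big\|_{(\sigma)}\le C.
$$

{\it Proof.} The identity $|z^2+k^2|^2=(|z|^2-k^2)^2+4k^2(\Re z)^2$ gives the bound for $a_k.$ It also gives the bound for $\Re z_k,$ since
$z_k^2+k^2=-k\eps_k.$ Next,
$$
a_k(z)=\int_0^\pi\frac{\sinh z(\pi-y)}{\sinh\pi z}\sin ky\,dy.
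$$
By Parseval's equality and the formula $2|\sinh\xi|^2=\cosh(2\Re\xi)-\cos(2\Im\xi),$
$$
\sum_{k=1}^\infty|a_k(z)|^2=\frac\pi2\cdot\frac{(2\sigma)^{-1}\sinh2\pi\sigma+O(1)}{\cosh2\pi\sigma-\cos(2\pi\Im z)}
=\frac\pi{4\sigma}\big(1+O(e^{-\sigma})\big).
$$
The last bound follows from Plancherel's theorem for $e^{-\sigma y}\sum h_k\sin ky,$ $y>0.$ $\hfill\Box$

\medskip
{\bf Proposition 3. }{\it One has
\begin{equation}\label{W}
\|W\|_2+\|\dot W\|_2+\Big\|\dot W-\sum_kh_k\sin kx\Big\|_\infty\le e^{Cn},
\end{equation}
\begin{equation}\label{u0}
|u_0(z)|+|\dot u_0(z)|+\|u_0-1\|_{(\sigma)}+\|\dot u_0\|_{(\sigma)}\le e^{Cn},\qquad \sigma=\Re z\ge0.
\end{equation}
If $L>0$ and $\Re z\ge L+1,$ then
\begin{equation}\label{avg}
u_0(z)=\pi\int_0^Le^{-\pi y}\Phi(z-y)\,dy+O(e^{Cn-2L}),
\end{equation}
and the same formula holds for $\dot u_0$ and $\dot\Phi.$}

\medskip
{\it Proof.} Let $\Phi_k$ be the product $\Phi$ without its $k$th factor. On the line $\Re z=n,$ Proposition~2 gives
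$\sum|\eps_ka_k|\le Cr/\sqrt n\le Cn,$ whence $|\Phi|,|\Phi_k|\le e^{Cn}.$ Since $\Phi_k=\Phi-\eps_ka_k\Phi_k,$
$$
\dot\Phi=\sum_kh_ka_k\Phi_k=\Phi\sum_kh_ka_k-\sum_kh_k\eps_ka_k^2\Phi_k.
$$
Here $\sum|h_k\eps_k|\le r,$ and the $L_1$- and $L_2$-norms of $a_k^2$ on the line do not exceed $C.$ Thus $\|\dot\Phi\|_{(n)}\le e^{Cn}.$
Integrating along the segment from $0$ to $\eps,$ we get $\|\Phi-1\|_{(n)}\le e^{Cn}.$ The same identity and the Cauchy--Schwarz inequality
now show that the $L_1$-norm of $\dot\Phi-\sum h_ka_k$ on the line is at most $e^{Cn}.$ As $\hat W=\Phi-1,$ Plancherel's theorem and the
inversion formula give (\ref{W}). Then (\ref{u0}) follows from the definition of $u_0.$

Finally, $W$ is odd and $2\pi$-periodic. Hence, for $\Re z\ge1,$
$$
\frac1\pi e^{-\pi z}\big(e^{\pi z}u_0\big)'=1+\int_0^2e^{-zy}W(y)\,dy=\Phi(z)+O(e^{Cn-2\Re z}).
$$
Integrating $(e^{\pi z}u_0)'$ from $z-L$ to $z$ and using (\ref{u0}) at $z-L,$ we obtain (\ref{avg}). The argument for $\dot u_0$ is the
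same. $\hfill\Box$

\medskip
We shall twice use the following remark. Let $g$ be holomorphic for $\Re z\ge\sigma,$ with $|g|\le Cn$ and $g=O_\eps(1/|z|).$ Then
\begin{equation}\label{log}
\|g\|_{(\sigma)}\le e^{Cn}\|e^g-1\|_{(\sigma)}.
\end{equation}
Indeed, the integral of $g^2$ over the line $\Re z=\sigma$ vanishes, so $\|g\|_{(\sigma)}^2=2\|\Re g\|_{(\sigma)}^2,$ while
$|\Re g|\le e^{|g|}|e^g-1|.$

\medskip
{\bf Proposition 4. }{\it There is an absolute constant $A\ge1$ such that $u_0\ne0$ and $|\ell_0|\le n$ for $\Re z\ge\sigma_1:=H+3An.$
Moreover, $\|\ell_0\|_{(\sigma_1)}\le e^{Cn}.$}

\medskip
{\it Proof.} Put $L=An.$ Until $A$ is fixed, all constants are independent of it. Let $\Re z\ge H+L.$ If $|\eps_k|\le L,$ then
$|\eps_ka_k|\le1/2,$ and so $|\log(1+\eps_ka_k)|\le2|\eps_ka_k|.$ For any $k,$ we can choose $\kappa=\pm k$ with $|z_k+i\kappa|\ge k.$
Then
\begin{equation}\label{kappa}
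|z_k-i\kappa|\le|\eps_k|,\qquad \log(1+\eps_ka_k(z))=\int_{z_k}^{i\kappa}\Big(\frac1{z-\xi}-\frac1{z+\xi}\Big)d\xi,
\end{equation}
where we integrate along the segment. If $|\eps_k|>L,$ the modulus of this integral is at most $2|\eps_k|/L\le2|\eps_k|^2/L^2.$ Summing over
$k,$ we get
$$
|\log\Phi(z)|\le\frac{Cr}{\sqrt L}+\frac{2r^2}{L^2}\le\frac{Cn}{\sqrt A}.
$$
Cauchy's inequality gives $|\Phi'/\Phi|\le CA^{-3/2}$ for $\Re z\ge H+2L.$ Thus, if $A$ is large, $\Re z\ge H+3L$ and $0\le y\le L,$ then
$\Phi(z-y)/\Phi(z)=1+O(A^{-3/2}ye^y).$ By (\ref{avg}),
$$
\frac{u_0(z)}{\Phi(z)}=1+O(A^{-3/2})+O(e^{Cn-2An}).
$$
Fix $A$ so large that $|u_0/\Phi-1|\le1/2$ and $|\log\Phi|\le n.$ Then $\pi\ell_0=\log\Phi+\Log(u_0/\Phi)$ has modulus at most $\pi n.$ The
last assertion follows from (\ref{decay}), (\ref{u0}) and (\ref{log}). $\hfill\Box$

\medskip
{\it Proof of Lemma 2.} Fix $x,$ and hence the parameter $s$ in $F.$ We have $F(z,0)=0,$ and $|F_\xi(z,\xi)|\le e^{Cn}$ for
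$\Re z\ge\sigma_1,$ $|\xi|\le n.$ By Propositions~3 and~4, the functions
$$
G_1:=F(z,\ell_0),\qquad G_2:=F_\xi(z,\ell_0)\frac{\dot u_0}{\pi u_0}
$$
are holomorphic and $O_\eps(1/|z|)$ for $\Re z\ge\sigma_1,$ and $\|G_j\|_{(\sigma_1)}\le e^{Cn}.$ So we may take $\sigma=\sigma_1$ in
(\ref{J}), and the Cauchy--Schwarz inequality gives the bound for $J.$ By the Paley--Wiener theorem, $G_j=\hat g_j$ with
\begin{equation}\label{g}
\|g_j\|_{L_2(0,T)}\le e^{TH+Cn},\qquad 0<T<\pi.
\end{equation}

Since $F(z,\ell)\dot u=O_\eps(|z|^{-2})$ at infinity, the circle in (\ref{dM}) can be replaced by a line $\Re z=\sigma$ with large
$\sigma.$ For large $\Re z,$ Taylor's formula and (\ref{decay}) give
$$
F(z,\ell)\dot u=G_1\dot u_0+G_1\dot u_1+G_2u_1+O_\eps\big(|z|^{-2}e^{-4\Re z}\big).
$$
The remainder is holomorphic and $x<4,$ so letting $\sigma\to+\infty$ shows that it contributes nothing. The first term produces $J.$ The
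functions $u_1$ and $\dot u_1$ are the transforms of $U$ and $\dot U$ restricted to $(2,\infty).$ Hence the contribution of the other two
terms to $s\dot M(x)$ is zero for $x\le2,$ and for $x>2$ it equals
$$
2\int_2^x\frac{\pi-x}{\pi-y}\big(g_1(x-y)\dot W(y)+g_2(x-y)W(y)\big)dy.
$$
The fraction does not exceed $1.$ Now (\ref{g}) and (\ref{W}) yield (\ref{split}). $\hfill\Box$

\bigskip
{\large\bf 4. Spectra with one dominating eigenvalue}

\medskip
By Proposition~2, $H\le r/2.$ In this section, $r$ exceeds a sufficiently large absolute constant and
\begin{equation}\label{dom}
H\ge\frac r2-r^{3/4}.
\end{equation}
Fix $k$ with $\Re z_k=H,$ choose $\kappa=\pm k$ as in (\ref{kappa}), and put
$$
\zeta:=z_k,\qquad \Psi:=\prod_{j\ne k}(1+\eps_ja_j),\qquad Q:=-\frac{\Psi(\zeta)}{\eps_k},\qquad \eta^2:=\sum_{j\ne k}|\eps_j|^2.
$$
Then $2H\le|\eps_k|\le r$ and $\eta^2\le r^2-4H^2\le4r^{7/4}.$ So, for $\Re z\ge r/16,$ Proposition~2 gives $|\eps_ja_j|\le1/2$ for
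$j\ne k,$ and $|\log\Psi|\le C\eta/\sqrt r.$ Together with Cauchy's inequality, this implies
\begin{equation}\label{Psi}
|\log\Psi|\le Cr^{3/8},\qquad |\Psi'/\Psi|\le Cr^{-5/8},\qquad |a_k'|\le Cr^{-2}\qquad\text{for }\Re z\ge r/8.
\end{equation}

{\bf Lemma 3. }{\it Under condition (\ref{dom}), for $0<x<\pi$ one has}
$$
s\dot M(x)=2\sum_jh_j\sin jx+\frac{2eQ}{\pi^3}\,se^{x\zeta}\Big(h_k\Big(s+\frac1\zeta\Big)+O\big(r^{-5/4}e^{rs/8}\big)\Big)+O(e^{r+Cn}).
$$

The leading term will come from a branch point of the integrand in (\ref{J}). The next two propositions describe the integrand near this
point.

\medskip
{\bf Proposition 5. }{\it In the half-plane $\Re z\ge r/4,$
$$
u_0(z)=\frac{z-z_*}{z-i\kappa}\,e^{b(z)},\qquad z_*=\zeta+\frac1\pi+O(r^{-5/8}),
$$
where $b$ is holomorphic, $b=O_\eps(1/|z|),$ $|b|\le Cr^{3/8}$ and $\|b\|_{(r/4)}\le e^{Cn}.$}

\medskip
{\it Proof.} Write $\Phi(z)=(z-\zeta)P(z),$ where $P(z)=(z+\zeta)\Psi(z)/(z^2+k^2).$ Let $\Re z\ge r/8.$ Since $|\zeta-i\kappa|\le r,$ we
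have $\log\frac{z+\zeta}{z+i\kappa}=\int_{i\kappa}^\zeta\frac{d\xi}{z+\xi}=O(1).$ Hence (\ref{Psi}) gives
$$
\log\big((z-i\kappa)P(z)\big)=O(r^{3/8}),\qquad P'/P=O(r^{-5/8}).
$$
Now let $\Re z\ge r/4$ and apply (\ref{avg}) with $L=r/8.$ Under the integral, $P(z-y)=P(z)(1+O(r^{-5/8}ye^y)).$ For the remainder
$O(e^{Cn-r/4})$ we use $|P(z)|^{-1}\le e^{Cn}(1+|z-\zeta|).$ The result is
$$
\frac{u_0(z)}{P(z)}=z-\zeta-\frac1\pi+O\big(r^{-5/8}(1+|z-\zeta|)\big).
$$
By Rouch\'e's theorem, $u_0$ has exactly one zero $z_*$ in the disc $|z-\zeta-1/\pi|<1,$ and $z_*$ has the stated form. Outside this disc,
$$
\frac{u_0(z)}{(z-z_*)P(z)}=1+O(r^{-5/8}).
$$
By the maximum principle, the same holds inside it. Let $b$ be the sum of $\log((z-i\kappa)P)$ and the principal logarithm of this
quotient. Then $|b|\le Cr^{3/8},$ and $b=O_\eps(1/|z|)$ by (\ref{decay}). On the line $\Re z=r/4$ we have $|z-z_*|\ge r/5$ and
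$$
e^b-1=(u_0-1)+u_0\,\frac{z_*-i\kappa}{z-z_*}.
$$
Thus (\ref{u0}) and (\ref{log}) give the bound for $\|b\|_{(r/4)}.$ $\hfill\Box$

\medskip
{\bf Proposition 6. }{\it For $\Re z\ge r/4,$ one has $\dot u_0(z)=Q\big(h_k+O(r^{-1/2}e^{|z-\zeta|})\big).$}

\medskip
{\it Proof.} Let $\Re z\ge r/8.$ We have
$$
\dot\Phi=\Psi\Big(h_ka_k+(1+\eps_ka_k)\sum_{j\ne k}\frac{h_ja_j}{1+\eps_ja_j}\Big),
$$
where the sum is $O(r^{-1/2})$ by Proposition~2. As $a_k(\zeta)=-1/\eps_k,$ estimates (\ref{Psi}) give
$$
1+\eps_ka_k(z)=O(|z-\zeta|/r),\qquad \Psi(z)=\Psi(\zeta)\exp O(r^{-5/8}|z-\zeta|).
$$
Hence $\dot\Phi(z)=Q(h_k+O(r^{-1/2}e^{|z-\zeta|})).$ Substitute this into the version of (\ref{avg}) for $\dot u_0$ with $L=r/8.$ The
remainder $O(e^{Cn-r/4})$ is absorbed, because $|Q|\ge e^{-Cn}.$ $\hfill\Box$

\medskip
{\it Proof of Lemma 3.} Since $2H\le r,$ the remainder in (\ref{split}) is $O(e^{r+Cn}).$ For $x\le2,$ so are $J(x)$ and $Qe^{x\zeta},$ and
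the assertion follows. It remains to evaluate $J(x)$ for $2\le x<\pi.$

Remove from the half-plane $\Re z\ge r/4$ the disc $|z-z_*|<1,$ and cut it along the horizontal ray going from $z_*$ to the left. By
Proposition~5, the formula
\begin{equation}\label{cont}
\pi\ell_0(z)=\Log(z-z_*)-\Log(z-i\kappa)+b(z)
\end{equation}
continues $\ell_0$ to the resulting region. There $|\ell_0|\le Cr^{3/8}$ and $|z|\ge r/4,$ so $F(z,\ell_0)$ is holomorphic. We move the
contour in (\ref{J}) to the boundary of this region. The boundary consists of the line $\Re z=r/4$ and a loop $\Gamma,$ which runs to the
right along the lower edge of the cut, goes around the disc counterclockwise, and returns along the upper edge.

On the line, the difference of the two logarithms in (\ref{cont}) is $O(r/|z-z_*|).$ Hence $\|\ell_0\|_{(r/4)}\le e^{Cn}.$ Since
$|F(z,\ell_0)|\le e^{Cn}|\ell_0|,$ estimate (\ref{u0}) shows that the line contributes $O(e^{\pi r/4+Cn}).$

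Denote the contribution of $\Gamma$ by $J_\Gamma.$ We have $F_\xi(z,0)=-(s+1/z)$ and
$$
F_{\xi\xi}(z,\xi)=\Big(\Big(s+\frac1{z+\xi}\Big)^2+\frac1{(z+\xi)^2}\Big)\frac{ze^{-s\xi}}{z+\xi}.
$$
By Taylor's formula, on $\Gamma$ we get
$$
\Big|F(z,\ell_0)+\Big(s+\frac1z\Big)\ell_0\Big|\le Cr^{3/4}\Big(s+\frac1r\Big)^2e^{Csr^{3/8}}\le CE,\qquad E:=r^{-5/4}e^{rs/8}.
$$
Proposition~6 and the inequality $x\ge2$ give $\int_\Gamma|e^{xz}\dot u_0|\,|dz|\le C|Qe^{x\zeta}|.$ So we may replace $F$ by
$-(s+1/z)\ell_0$ at the cost of $O(|Qe^{x\zeta}|E).$ The last two terms in (\ref{cont}) are holomorphic in the whole half-plane and then
integrate to zero. The first term has the jump $2\pi i$ across the cut. Shrinking the circle to $z_*,$ we obtain, with $Y:=\Re z_*-r/4\ge
r/5,$
$$
J_\Gamma=\frac{e^{xz_*}}\pi\int_0^Ye^{-xy}\Big(s+\frac1{z_*-y}\Big)\dot u_0(z_*-y)\,dy+O(|Qe^{x\zeta}|E).
$$
Here $(z_*-y)^{-1}=\zeta^{-1}+O((1+y)r^{-2})$ and $\dot u_0(z_*-y)=Q(h_k+O(r^{-1/2}e^y)).$ Thus the integral equals
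$$
\frac Qx\Big(h_k\Big(s+\frac1\zeta\Big)+O\Big(r^{-1/2}\Big(s+\frac1r\Big)\Big)\Big).
$$
Finally, $e^{xz_*}/x=\pi^{-1}e^{x\zeta+1}(1+O(s+r^{-5/8}))$ and $(s+1/r)(s+r^{-1/2})\le CE.$ Therefore
$$
J_\Gamma=\frac{eQ}{\pi^2}\,e^{x\zeta}\Big(h_k\Big(s+\frac1\zeta\Big)+O(E)\Big),
$$
and substitution into (\ref{split}) completes the proof. $\hfill\Box$

\bigskip
{\large\bf 5. Proofs of Theorems 3 and 4}

\medskip
We pass from finite sequences to arbitrary ones by {\it truncation}, that is, by replacing $\eps_k$ and $\tilde\eps_k$ with zeros for
$k>m.$ This preserves $B_r$ and any bound $|\Im\lambda_k^{1/2}|\le H,$ and it does not increase $\Lambda_q.$ By Theorem~2, as $m\to\infty$
the corresponding kernels tend to $M$ and $\tilde M$ in the norm $\|\cdot\|_{2,\pi},$ and hence almost everywhere along a subsequence.

\medskip
{\it Proof of Theorem 3.} For all $p$ and $q$ we have
\begin{equation}\label{sup}
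C_{p,q}(r)=\sup\big\{\|\dot M\|_{p,\pi}:\ \eps,h\text{ finite},\ \eps\in B_r,\ \|h\|_{l_q}\le1\big\}.
\end{equation}
The inequality $\le$ follows by integration along segments, truncation and Fatou's lemma. The opposite one follows from difference
quotients at interior points of $B_r$ and the continuity of $\dot M$ in $\eps.$

For $\eps=0,$ formula (\ref{dM}) becomes $s\dot M=2\sum h_k\sin kx.$ The coefficient sequences of the two sums
$$
\sum_{k=1}^m\sin kx,\qquad \sum_{j=1}^m\sin2^jx
$$
have $l_q$-norm $m^{1/q}.$ The first sum is at least $m/C$ on $[1/(2m),1/m],$ so its $L_p$-norm is at least $m^{1-1/p}/C.$ The second sum
is lacunary, so its $L_1$-norm is at least $\sqrt m/C$ \cite[Ch.~V]{Zyg}. Letting $m\to\infty$ proves (ii).

From now on, let $p$ and $q$ be as in (i). In (\ref{sup}) we then have $\|h\|_{l_2}\le1,$ and $\|\sum h_k\sin kx\|_p\le C$ by the
Hausdorff--Young inequality. Lemma~2 gives $\|\dot M\|_{p,\pi}\le e^{\pi H+Cn}.$ In particular, $C_{p,q}(r)<\infty.$

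{\it Upper bound.} If (\ref{dom}) fails, then $\|\dot M\|_{p,\pi}\le\exp(\pi r/2-\pi r^{3/4}+Cn).$ For large $r,$ this is less than the
leading term in (\ref{asy}). Suppose that (\ref{dom}) holds. Then both $2H$ and $|\eps_k|$ equal $r(1+O(r^{-1/4})).$ In Lemma~3 we have
$|e^{x\zeta}|=e^{\pi H-sH}$ and $|h_k(s+1/\zeta)|\le s+1/H.$ The substitution $y=sH$ gives
$$
\big\|s(s+1/H)e^{-sH}\big\|_p=H^{-2-1/p}\big\|y(y+1)e^{-y}\big\|_{L_p(0,\pi H)},
$$
whereas $\|r^{-5/4}se^{rs/8-sH}\|_p\le Cr^{-9/4-1/p}.$ The remaining terms in Lemma~3 are exponentially smaller, since
$|Q|e^{\pi H}\ge\exp(\pi r/2-Cr^{3/4}).$ Consequently,
\begin{equation}\label{norm}
\|\dot M\|_{p,\pi}\le\frac{\gamma_p}{r^{3+1/p}}\,|\Psi(\zeta)|\,e^{\pi H-1/2}\big(1+O(r^{-1/4})\big),
\end{equation}
and this is an equality if $\zeta$ is real and $h_k=1.$

Put $v:=\eta\sqrt{\pi/(2r)}.$ By Proposition~2,
$$
\log|\Psi(\zeta)|\le\sum_{j\ne k}|\eps_ja_j(\zeta)|\le v\big(1+Cr^{-1/4}\big),\qquad
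\pi H\le\frac\pi2\sqrt{r^2-\eta^2}\le\frac{\pi r}2-\frac{v^2}2.
$$
Adding these inequalities and maximizing over $v,$ we get
$$
\log|\Psi(\zeta)|+\pi H\le\frac{\pi r}2+\frac12+Cr^{-1/4}.
$$
Together with (\ref{norm}), this proves the upper bound in (\ref{asy}).

{\it Lower bound.} Let $k=\lfloor r/2\rfloor,$ let $h$ be the $k$th unit vector, and put
$$
\eps_j=\frac{2r}\pi a_j(r/2)\quad(j\le r^2,\ j\ne k),\qquad \eps_j=0\quad(j>r^2),\qquad \eps_k=-\sqrt{r^2-\eta^2}.
$$
Proposition~2 and the bound $a_j(r/2)\le1/j$ show that
$$
S:=\sum_{j\le r^2,\ j\ne k}a_j^2(r/2)=\frac\pi{2r}+O(r^{-2}).
$$
Hence $\eta^2=2r/\pi+O(1)$ and $|\eps_k|=r-1/\pi+O(1/r).$ All $\lambda_j$ with $j\ne k$ are positive, while
$-\lambda_k=\eps_k^2/4-(k-|\eps_k|/2)^2=\eps_k^2/4+O(1).$ Therefore
$$
H=\zeta=\frac r2-\frac1{2\pi}+O\Big(\frac1r\Big),
$$
and (\ref{dom}) holds. For $j\ne k$ we have $a_j(\zeta)=a_j(r/2)(1+O(1/r))$ and $0\le\eps_ja_j(\zeta)\le C/r.$ Thus
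$$
\log\Psi(\zeta)=\frac{2r}\pi S\Big(1+O\Big(\frac1r\Big)\Big)=1+O\Big(\frac1r\Big).
$$
So $\log\Psi(\zeta)+\pi H=\pi r/2+1/2+O(1/r),$ and the case of equality in (\ref{norm}) gives the lower bound in (\ref{asy}). The sequences
$\eps+\tau h$ are real and belong to $B_r$ for small $\tau\ge0,$ which proves the assertion on real spectra. $\hfill\Box$

\medskip
{\it Proof of Theorem 4.} (i) The condition $|\Im\lambda^{1/2}|\le H$ means $|\lambda|-\Re\lambda\le2H^2,$ so it defines a convex set. For
finite $\eps$ and $\tilde\eps,$ we therefore obtain (\ref{strip}) by integrating the estimate of Lemma~2 along the segment joining them.
Truncation gives the general case. The value $H=r/2$ is admissible by Proposition~2.

(ii) The idea is to move the spectral gap of a constant kernel to high frequencies. Put $d=(3r^2/16)^{1/3}.$ By (\ref{L}), the kernel
$M\equiv d^2$ has the eigenvalues $j^2+d^2.$ For this kernel, the Volterra equation (\ref{MN}) has the unique solution $N=d\,I_1(xd)/x,$
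where $I_1$ is the modified Bessel function; indeed, the transform of this function is $\mu-\sqrt{\mu^2-d^2}.$ Since
$I_1(y)\sim e^y/\sqrt{2\pi y},$ its norm in $L_1(0,3)$ exceeds $e^{2d}$ for large $r.$ Mark by $\circ$ the objects related to the truncation
of this spectrum at an index $m.$ By Theorem~2, we can fix $m$ so that $\|N^\circ\|_{L_1(0,3)}>e^{2d}.$

For an integer $K>m+2d,$ put
$$
\eps_{K\pm j}=\pm2\big(\sqrt{j^2+d^2}-j\big),\qquad 1\le j\le m,
$$
and let all other $\eps_k$ vanish. Then every $\lambda_k=k(k+\eps_k)$ is positive, and
$$
\|\eps\|_{l_2}^2\le8\int_0^\infty\big(\sqrt{y^2+d^2}-y\big)^2dy=\frac{16}3d^3=r^2.
$$
Let $K\to\infty.$ Since $a_{K\pm j}(z+iK)\to(2i(z\mp ij))^{-1},$ we have
$$
\Phi(z+iK)\to\prod_{j=1}^m\frac{z^2+j^2+d^2}{z^2+j^2}=\Phi^\circ(z)
$$
locally uniformly away from the poles. Comparing residues, we get $c_{K\pm j}\to\pm c_j^\circ.$ Hence $U=2U^\circ\cos Kx+o(1);$ here and
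below, $o(1)$ is uniform on $[0,3].$ For continuous $f$ and $g,$ the Riemann--Lebesgue lemma gives
$$
(2f\cos Kx)*(2g\cos Kx)=2(f*g)\cos Kx+o(1),\qquad 1*(f\cos Kx)=o(1).
$$
On $[0,3],$ the $\nu$th term of (\ref{N}) is bounded by $3^{\nu-1}\|U\|_{C[0,3]}^\nu/(\nu-1)!,$ so the series converges uniformly in $K.$
Thus $N=2N^\circ\cos Kx+o(1),$ and (\ref{MN}) yields $M=4N^\circ\cos Kx+o(1).$ It follows that
$$
\liminf_{K\to\infty}\|M\|_{1,\pi}\ge(\pi-3)\frac8\pi\|N^\circ\|_{L_1(0,3)}>\frac{e^{2d}}3.
$$
As $2d=(3/2)^{1/3}r^{2/3},$ the right-hand side exceeds $\exp(r^{2/3})$ for large $r.$ $\hfill\Box$

\end{document}
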